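\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calF}{{\cal F}}
\newcommand{\sfH}{{\sf H}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{\it Remark}

\begin{document}
\title{Finite Alphabets Suffice for Weak* Continuous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coding theorems for networks are usually proved for finite alphabets and then extended to general alphabets one problem at a time. Here the extension is carried out for all networks at once. We show that if a memoryless network on Polish alphabets has a channel that is weak* continuous in its inputs, then its capacity region is the closure of the union of the capacity regions of its finite quantizations. The network may have relays, feedback, states, correlated sources and unbounded costs, and its capacity region need not be known. Moreover, every single-letter inner bound of the usual factorized form that holds for finite alphabets holds for Polish alphabets, however it was proved. So does every such outer bound that is monotone under quantization.

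Continuity cannot be dropped. For each $\epsilon>0$ we give a network with two relays whose capacity is one bit, but is at most $\epsilon$ with finite or countable constellations of any size. For Gaussian networks we obtain an explicit rate of convergence: uniform $q$-point inputs and uniform $q$-level output quantizers lose at most a fraction $O(q^{-2}\log q)$ of the capacity region.
\end{abstract}

\section{Introduction}

Most of network information theory is developed for finite alphabets, while most sources and channels of interest are continuous or mixed. There are two broad ways to bridge this gap.

The first is to prove each result again with tools that do not count letters. Mitran \cite{Mitran} introduced weak* typical sequences for this purpose, and obtained a Markov lemma for bounded costs and for the weak* continuous channels of Csisz\'ar \cite{Csiszar}. Other notions of typicality are due to Raginsky \cite{Raginsky} and Jeon \cite{Jeon}. One-shot methods \cite{LiAnantharam,LiuLi} recover many random coding bounds for arbitrary alphabets. All of these analyze particular coding schemes, and so do not describe a capacity region that no known scheme attains.

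The second way is to quantize and invoke the finite alphabet result. This was done by Wyner \cite{Wyner} for source coding with side information, and is the approach of \cite{ElGamalKim}. Shirani and Pradhan \cite{ShiraniPradhan}, who point out the lack of a general framework, carry it out for a list of real-valued problems without feedback. Three obstacles stand in the way of a general theorem. Quantization destroys Markov chains. Quantizing the input of a relay changes the law of every later signal, possibly to a mutually singular law on which the rest of the code is useless. Finally, an unbounded cost can be sensitive to arbitrarily rare events.

This paper shows that the weak* continuity assumed in \cite{Mitran}, together with a mild integrability condition on the costs, overcomes all three obstacles in every memoryless network. There are four main results.
\begin{enumerate}
\item The capacity region of a weak* continuous network is the closure of the union of the regions of its finite quantizations (Theorem \ref{thm:main}).
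\item Single-letter bounds for finite alphabets transfer to Polish alphabets (Theorem \ref{thm:transfer}). Only the statement of the finite alphabet result is used, and not its proof.
\item The first result is false for Borel channels, by an arbitrarily large factor (Theorem \ref{thm:counter}). The example has two relays, and for networks without state this is the smallest possible number (Corollary \ref{cor:borel}).
\item In a Gaussian network, $q$ levels lose at most a fraction $O(q^{-2}\log q)$ of the capacity region (Theorem \ref{thm:gauss}).
\end{enumerate}
The last bound does not depend on the length of the codes needed to approach capacity. This is significant because the capacity of a Gaussian relay network can be uncomputable \cite{Wydaeghe}.

Two limitations should be stated at the outset. The results relate capacity regions to one another, and do not evaluate any region that is unknown for finite alphabets. They also concern vanishing error and expected costs only, and make no claim about strong converses or secrecy.

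The closest precedents for Theorem \ref{thm:main} assume noise with a density. Shomorony and Avestimehr \cite{Shomorony} showed that codes of finite reading precision suffice in Gaussian networks. Wydaeghe \cite[Lemma 3]{Wydaeghe} replaced the nodes of an acyclic Gaussian network by finite tables in reverse order and then added an outer code. Saldi, Y\"uksel and Linder \cite{Saldi} approximated decentralized control problems that have a static reduction. We also work in reverse order, and as in \cite{Wyner} the successive quantizers have very different resolutions. To treat channels without densities we use fields of sets with null boundary, as in \cite{Mitran}. Earlier quantitative results for quantized Gaussian networks, such as \cite{AnandKumar}, give a gap that is bounded but does not vanish. Our proof for that case builds on the mixing idea of \cite{Shomorony}.

Section \ref{sec:prelim} describes networks and their finite versions. Section \ref{sec:info} proves the approximation lemma on which the paper rests, and Section \ref{sec:transfer} deduces the two transfer theorems. Section \ref{sec:examples} gives applications and the counterexample. Section \ref{sec:gauss} treats Gaussian networks and Section \ref{sec:conclusion} concludes. Two technical proofs are deferred to the Appendix.

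\section{Preliminaries}
\label{sec:prelim}

\subsection{Alphabets and Weak* Convergence}

All alphabets are Polish, and all maps and partitions are Borel. Logarithms are to base 2, $h(\cdot)$ is the binary entropy, and $\|P-P'\|=\sup_A|P(A)-P'(A)|$.

For a probability measure $P$, let $\calF_P$ be the family of Borel sets $A$ with $P(\partial A)=0$. This is a field that generates the Borel $\sigma$-field \cite{Mitran}. By the portmanteau theorem, if $P_n\to P$ weakly*, then $P_n(A)\to P(A)$ for all $A\in\calF_P$.

\subsection{Networks and Codes}

A network $\calN$ has $m$ nodes and an i.i.d.\ state $S$ with finitely many components. At each time the nodes choose inputs $X=(X_1,\ldots,X_m)$, and an output $Y$ with finitely many components is drawn from a kernel $W(\cdot|X,S)$. Each node knows the whole sequence of some specified components of $S$ in advance, and observes some specified components of $Y$ after each use. Components of $S$ can thus represent sources as well as channel states.

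There are finitely many independent uniform messages, each known to some nodes and wanted by others. There may also be finitely many noiseless links. At the end of the block, node $j$ may produce a reconstruction letter $T_j$ for each time. Finally, there are finitely many Borel cost functions $g(s,a)\geq0$. In each of them $a$ stands for one of the $X_j$ or $T_j$, so that distortions are included.

\begin{definition}
\label{def:regular}
The network is {\em weak* continuous} if
\begin{enumerate}
\item[(a)] the map $x\mapsto W(\cdot|x,s)$ is weak* continuous for each $s$, and
\item[(b)] each cost is continuous in $a$, and $E[\sup_{a\in K}g(S,a)]<\infty$ for every compact set $K$.
\end{enumerate}
\end{definition}

No continuity in $s$ and no densities are assumed. Condition (b) holds for power constraints, and for squared error when the source has a finite second moment.

A code of length $n$ is a fixed finite list of actions interleaved with $n$ uses of $W$. An action is a channel input, a symbol from a finite set sent over a link, a reconstruction letter, or an estimate of a message. It is a function of what the acting node knows at that moment. The rate of a link is $1/n$ times the sum of the logarithms of the sizes of its symbol sets. The cost of the code is the expected time average of $g$.

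Let $R$, $r$ and $\Gamma$ be nonnegative vectors. We write $(R,r,\Gamma)\in\calC(\calN)$ if, for every $\epsilon>0$ and all large $n$, some code has message rates at least $R-\epsilon$, link rates at most $r+\epsilon$, costs at most $\Gamma+\epsilon$ and average error probability at most $\epsilon$. The closed set $\calC(\calN)$ is the capacity region. We will use the following standard outer coding argument, whose proof is in the Appendix.

\begin{lemma}
\label{lem:outer}
Consider a code of length $n$ whose actions may also depend on a random variable shared by all nodes. Suppose that it has link rates $r$ and finite costs $\Gamma$, and that $I(M;\hat M)\geq nR_M$ for every message $M$ and every estimate $\hat M$ of it. Then $(R,r,\Gamma)\in\calC(\calN)$.
\end{lemma}

\subsection{Finite Versions}

Choose a finite subset of each input and reconstruction alphabet, and a finite partition for each component of $S$ and $Y$. Brackets denote cells, so that $[S]$ and $[Y]$ are the quantized state and output. For each cost let
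\begin{align}
\Delta_g=E\max_a\big|g(S,a)-E\big[g(S,a)\,\big|\,[S]\big]\big|,
\end{align}
where $a$ runs over the chosen finite set.

\begin{definition}
The {\em finite version} $\calN'$ given by these choices is the finite alphabet network with state $[S]$, output $[Y]$, and
\begin{align}
W'([y]\,|\,x,[s])&=E\big[W([y]\,|\,x,S)\,\big|\,[S]=[s]\big],\\
g'([s],a)&=E\big[g(S,a)\,\big|\,[S]=[s]\big]+\Delta_g .
\end{align}
\end{definition}

A code for $\calN'$ can be run on $\calN$, and all of its finite variables then have the same joint law. Its cost in $\calN'$ exceeds its cost in $\calN$ by an amount between $0$ and $2\Delta_g$. Hence
\begin{align}
\calC(\calN')\subset\calC(\calN). \label{eq:easy}
\end{align}
A finite version preserves which nodes see which components. For example, it has perfect feedback if $\calN$ does.

\section{Information Measures under Quantization}
\label{sec:info}

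\subsection{Definitions}

The following notion covers both codes and single-letter distributions.

\begin{definition}
A {\em diagram} is a sequence $S,V_1,\ldots,V_L$, where $S$ has finitely many components and each $V_\ell$ is of one of two kinds.
\begin{enumerate}
\item A {\em decision} is a single component. It is drawn from a Borel kernel given a specified set of earlier components, its parents. It may carry costs that satisfy Definition \ref{def:regular}(b).
\item An {\em output} has finitely many components. It is drawn from a kernel satisfying Definition \ref{def:regular}(a), given $S$ and a tuple of earlier decisions.
\end{enumerate}
\end{definition}

A finite partition for an output component with law $P$ is {\em admissible} if its cells lie in $\calF_P$. For other components all finite partitions are admissible.

A {\em finite copy} $S,V_1',\ldots,V_L'$ of a diagram is specified by an admissible partition for each component, a representative point in each cell of each decision, and new decision kernels. Each decision of the copy takes only representative values and is drawn given only the cells of its parents. Each output of the copy is drawn from the original kernel, given $S$ and the decisions of the copy.

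We need three facts. The first two hold because the admissible cells form generating fields.
\begin{enumerate}
\item[(F1)] An integrable function of finitely many components can be approximated in $L^1$ by functions of their cells in admissible partitions.
\item[(F2)] For sets of components $A$ and $B$, $I(A;B)$ is the supremum of $I([A];[B])$ over admissible partitions \cite[Chapter 5]{Gray}.
\item[(F3)] Let $A$ take at most $k$ values and let $B$ be discrete. If two laws of $(A,B)$ are within distance $\eta$, then the two values of $H(A|B)$ differ by at most $\eta\log k+h(\eta)$.
\end{enumerate}
For (F3), write the laws as $(1-\eta)P_0+\eta P_1$ and $(1-\eta)P_0+\eta P_2$. Conditioning on the mixing bit shows that both entropies lie between $(1-\eta)H_{P_0}(A|B)$ and this number plus $\eta\log k+h(\eta)$.

\subsection{A Backward Construction}

\begin{lemma}
\label{lem:key}
Let a diagram, admissible partitions and $\epsilon>0$ be given. There is a finite copy whose partitions refine the given ones, such that
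\begin{enumerate}
\item[(i)] the laws of $(S,[V_1],\ldots,[V_L])$ and $(S,[V_1'],\ldots,[V_L'])$ are within distance $\epsilon$;
\item[(ii)] $|H([A])-H([A'])|\leq\epsilon$ for every set $A$ of components, where $A'$ is the corresponding set in the copy;
\item[(iii)] each expected cost increases by at most $\epsilon$, and $\Delta_g\leq\epsilon$;
\item[(iv)] deterministic decisions remain deterministic.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (ii) does not follow from part (i), since the number of cells grows as $\epsilon$ decreases. The point of the proof is that the error in the law of the first $\ell$ variables can be chosen {\em after} the partition of $V_\ell$, and that the bound in (F3) does not involve the alphabet of $B$.
\end{remark}

\begin{IEEEproof}
We treat $\ell=L,L-1,\ldots,1$ in turn. Write $\bar V$ for the representative of the cell of a decision $V$. Each stage makes finitely many requests of earlier components. A request is either that a certain admissible partition be refined, or that a decision satisfy
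\begin{align}
P\big(d(V,\bar V)>\theta\big)<\theta \label{eq:tol}
\end{align}
for a certain $\theta>0$. The given partitions are the initial requests. Put $\eta_{L+1}=\epsilon$.

{\em Step 1: the partition of $V_\ell$.}
For each component of an output, take the common refinement of the requested partitions.

For a decision, take this common refinement and choose a point $a_C$ in each cell $C$. Let $K$ be a compact set containing these points. Split each $C\cap K$ into finitely many pieces of diameter at most $\theta'$, one of which is $\{a_C\}$, and choose a representative in each piece. Then merge $C\setminus K$ into the piece $\{a_C\}$. By Definition \ref{def:regular}(b) and dominated convergence,
\begin{align}
\limsup_{\theta'\to0}E\,g(S,\bar V_\ell)\leq E\,g(S,V_\ell)+E\Big[\max_Cg(S,a_C)\,\mathbf 1_{\{V_\ell\notin K\}}\Big].
\end{align}
The law of $V_\ell$ is tight. Taking $K$ large and then $\theta'$ small, we meet all requests \eqref{eq:tol} and obtain $E\,g(S,\bar V_\ell)\leq E\,g(S,V_\ell)+\epsilon/2$ for each cost carried by $V_\ell$.

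{\em Step 2: the accuracy.}
Let $k_\ell$ be the number of values of $[V_\ell]$. Choose $0<\eta_\ell\leq\eta_{\ell+1}$ so small that
\begin{align}
\eta_\ell\log k_\ell+h(\eta_\ell)\leq\epsilon/L. \label{eq:eta}
\end{align}
If $V_\ell$ carries a cost, we also require that the integral of $\max_a g(S,a)$ over any event of probability at most $\eta_\ell$ be at most $\epsilon/2$. The maximum is over the representatives chosen in Step 1, and so it is integrable.

{\em Step 3: the kernel.}
Let $p_\ell$ be the conditional law of $[V_\ell]$ given all earlier variables. We find a rule $p_\ell'$ for the copy which, evaluated at the original variables, satisfies
\begin{align}
E\|p_\ell-p_\ell'\|\leq\eta_\ell/L. \label{eq:kernel}
\end{align}

If $V_\ell$ is a decision, then $p_\ell$ is a function of its parents with values in a finite simplex. By (F1) we can take $p'_\ell$ to be a function of their cells in suitable partitions, and we request these partitions. If the decision is deterministic, we round $p_\ell'$ to a nearest vertex of the simplex. This at most doubles the error, so (iv) can be arranged.

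If $V_\ell$ is an output, then $p_\ell=p(X,S)$, where $X$ is the tuple of inputs and $p(x,s)$ lists the probabilities of the cells under $W(\cdot|x,s)$. The boundary of each cell has probability zero. It therefore has $W(\cdot|X,S)$-measure zero almost surely, and so $p(\cdot,S)$ is almost surely continuous at the point $X$. Consequently $E\|p(X^{(i)},S)-p(X,S)\|\to0$ whenever $X^{(i)}\to X$ in probability. Hence there is a $\theta$ such that \eqref{eq:tol} for all inputs implies \eqref{eq:kernel} with $p_\ell'=p(\bar X,S)$. We make this request of the inputs.

After the stage $\ell=1$, choose partitions for the components of $S$ that meet all requests and give $\Delta_g\leq\epsilon$. This is possible by (F1).

{\em Verification.}
Let $P_\ell$ and $P_\ell'$ be the laws of $(S,[V_1],\ldots,[V_\ell])$ in the diagram and in the copy. Given $S$ and the earlier cells, the conditional law of $[V_\ell]$ is $p_\ell'$ in the copy, and is the conditional mean of $p_\ell$ in the diagram. By Jensen's inequality and \eqref{eq:kernel},
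\begin{align}
\|P_\ell-P_\ell'\|\leq\|P_{\ell-1}-P_{\ell-1}'\|+\eta_\ell/L .
\end{align}
Since $P_0=P_0'$ and $\eta_1\leq\cdots\leq\eta_L$, we obtain $\|P_\ell-P'_\ell\|\leq\eta_\ell$ for every $\ell$. This proves (i).

For (ii), expand $H([A])$ by the chain rule in the order $S,V_1,\ldots,V_L$. The first term is the same in the copy. The term for $V_\ell$ depends only on $P_\ell$, and changes by at most $\epsilon/L$ by (F3) and \eqref{eq:eta}.

For (iii), couple $(S,\bar V_\ell)$ and $(S,V'_\ell)$ so that they agree outside an event of probability at most $\eta_\ell$, and apply Steps 1 and 2.
\end{IEEEproof}

\section{Transfer of Coding Theorems}
\label{sec:transfer}

\subsection{Capacity Regions}

\begin{theorem}
\label{thm:main}
For every weak* continuous network,
\begin{align}
\calC(\calN)=\cl\bigcup_{\calN'}\calC(\calN'), \label{eq:main}
\end{align}
where the union is over the finite versions of $\calN$.
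\end{theorem}

\begin{IEEEproof}
One inclusion is \eqref{eq:easy}. For the other, let $(R,r,\Gamma)\in\calC(\calN)$ and take a code that achieves it to within a small $\epsilon$. This code is a diagram. Its state is the block of $n$ states, its decisions are the messages and actions, and its outputs are the $n$ channel outputs.

Apply Lemma \ref{lem:key}, starting from the partitions into points for messages, estimates and link symbols. The copy can keep the uniform messages, since these have no parents. It is then a deterministic code with the same rates, error probability at most $2\epsilon$, and costs at most $\Gamma+2\epsilon$.

Take the union of its representatives and the common refinement of its partitions over the $n$ times. Refine the state partitions further so that $\Delta_g\leq\epsilon$. The copy is a code for the resulting finite version $\calN'$, with costs at most $\Gamma+4\epsilon$. By Fano's inequality and Lemma \ref{lem:outer},
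\begin{align}
\Big(\big((1-2\epsilon)(R-\epsilon)-h(2\epsilon)\big)^+,\ r,\ \Gamma+4\epsilon\Big)\in\calC(\calN').
\end{align}
Now let $\epsilon\to0$.
\end{IEEEproof}

\begin{corollary}
\label{cor:borel}
Consider a network with no state and no reconstructions, in which at most one node both has a channel input and observes channel outputs. Then \eqref{eq:main} holds for every Borel kernel and all finite-valued Borel costs.
\end{corollary}

\begin{IEEEproof}
In a given code the other transmitters use finitely many letters, so we may restrict their alphabets to these. The kernel and the costs then amount to finitely many Borel maps from the remaining input alphabet to Polish spaces. There is a finer Polish topology, with the same Borel sets, in which these maps are continuous \cite[Theorem 13.11]{Kechris}. The proof of Theorem \ref{thm:main} now applies to the code.
\end{IEEEproof}

\subsection{Single-Letter Bounds}

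\begin{definition}
A {\em single-letter formula} for $\calN$ has two parts.
\begin{enumerate}
\item The first is the pattern of a diagram with state $S$ and at most one output, drawn from $W$. Its decisions are the inputs, the reconstructions and finitely many auxiliary variables. The pattern specifies their parents and may require some of them to be deterministic.
\item The second is a finite list of inequalities $\lambda_i(R,r)\leq\Phi_i$. Here $\lambda_i$ is a linear form, possibly zero, and $\Phi_i$ is a real linear combination of terms $I(A;B)$, where $A$ and $B$ are sets of components.
\end{enumerate}
A {\em test law} is a diagram with this pattern in which all these terms are finite. We let $\calR_\leq(\calN)$ be the set of nonnegative $(R,r,\Gamma)$ such that some test law satisfies the inequalities and has costs at most $\Gamma$. The set $\calR_<(\calN)$ is defined in the same way with strict inequalities.
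\end{definition}

A conditional information $I(A;B|C)$ is entered as $I(A;B,C)-I(A;C)$. Auxiliary alphabets are arbitrary Polish spaces for $\calN$, and finite sets for its finite versions.

A test law for a finite version can be lifted to $\calN$ by keeping its decision kernels and leaving $S$ and $Y$ unquantized. We call the formula {\em monotone} if lifting always gives finite terms and never decreases any $\Phi_i$.

\begin{theorem}
\label{thm:transfer}
Let $\calN$ be weak* continuous and fix a single-letter formula.
\begin{enumerate}
\item If $\calR_<(\calN')\subset\calC(\calN')$ for all finite versions, then $\calR_<(\calN)\subset\calC(\calN)$.
\item If the formula is monotone and $\calC(\calN')\subset\cl\calR_\leq(\calN')$ for all finite versions, then $\calC(\calN)\subset\cl\calR_\leq(\calN)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) Take a point of $\calR_<(\calN)$ and its test law. By (F2), choose admissible partitions such that $I([A];[B])\geq I(A;B)-\epsilon$ for every term. This remains true under refinement. Apply Lemma \ref{lem:key}. By part (ii),
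\begin{align}
\big|I([A'];[B'])-I(A;B)\big|\leq4\epsilon
\end{align}
for every term.

The representatives and partitions define a finite version $\calN'$. The decisions of the copy that precede the output depend on $S$ only through $[S]$, so $[Y']$ is generated by $W'$. The cells of the copy therefore form a test law for $\calN'$ with exactly the required pattern. Its costs exceed the original ones by at most $3\epsilon$. For small $\epsilon$ the point lies in $\calR_<(\calN')\subset\calC(\calN')\subset\calC(\calN)$.

2) Lifting does not increase costs, so monotonicity gives $\calR_\leq(\calN')\subset\calR_\leq(\calN)$. Now apply Theorem \ref{thm:main}.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

\subsection{Gel'fand-Pinsker and Other Networks}

We first illustrate how little remains to be checked in applying Theorem \ref{thm:transfer}. The finite alphabet results used here can be found in \cite{ElGamalKim}.

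For the Gel'fand-Pinsker channel, $U$ has parent $S$, the input $X$ is a function of $(U,S)$, and the inequality is
\begin{align}
R\leq I(U;Y)-I(U;S).
\end{align}
A lifted law has $I(U;S)=I(U;[S])$ and $I(U;Y)\geq I(U;[Y])$, so the formula is monotone. We obtain both achievability and the converse for every weak* continuous Gel'fand-Pinsker channel. The input cost may be unbounded, and the map from $(U,S)$ to $X$ need only be Borel. In particular, Gaussian test laws can be used directly, without the truncation in \cite{Mitran}.

In the same way, the Berger-Tung bound holds under squared error for any joint source law with finite second moments, singular or not, whenever $I(U_1,U_2;S_1,S_2)<\infty$. The Cover-Leung bound holds for every weak* continuous multiple access channel with feedback whenever $I(X_1,X_2;Y)<\infty$. Neither the Markov lemma nor the block Markov argument has to be revisited.

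\subsection{A Network That Cannot Be Quantized}

We use the following theorem of Lubotzky, Phillips and Sarnak \cite{LPS}. For each prime $p\equiv1\pmod4$ there is a set $\Sigma\subset SO(3)$ of $p+1$ rotations, consisting of free generators of a free group and their inverses, such that averaging over $\Sigma$ has norm
\begin{align}
\rho=2\sqrt p/(p+1)
\end{align}
on the mean zero functions in $L^2$ of the sphere. Every irreducible representation of $SO(3)$ occurs on the sphere, so the same is true on $L^2(SO(3))$.

Consider a network with a source, two relays and a destination. The source inputs a bit $X_0$. The channel draws a fair bit $C$ and sets $B=X_0\oplus C$. Relay 1 observes a Haar distributed rotation $Y_1$. If $B=1$, relay 2 observes $Y_2=\sigma Y_1$ with $\sigma$ uniform on $\Sigma$. If $B=0$, it observes an independent Haar distributed rotation $Y_2$. The relays input rotations $X_1$ and $X_2$, and the destination observes $C$ and
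\begin{align}
D=\mathbf 1_{\{X_2X_1^{-1}\in\Sigma\}} .
\end{align}
All alphabets are compact and the kernel is Borel. There are no states or costs.

\begin{theorem}
\label{thm:counter}
This network has capacity one bit. For every $\epsilon>0$ and all sufficiently large $p$, its capacity is at most $\epsilon$ whenever the relay inputs are restricted to a countable set.
\end{theorem}

\begin{IEEEproof}
If the relays forward their observations, then $D_{t+1}=B_t$ almost surely, and the destination recovers every input bit. Since the input is binary, the capacity is one.

Now take a code of length $n$ whose relay inputs lie in a countable set. Boldface letters denote sequences of length $n$. The bits $B_t$ are i.i.d.\ and fair, the message $M$ is independent of ${\bf C}$, and $(M,{\bf C})-{\bf B}-{\bf D}$ is a Markov chain. Hence
\begin{align}
I(M;{\bf C},{\bf D})\leq I({\bf B};{\bf D}). \label{eq:c1}
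\end{align}

{\em Step 1: equality tests.}
Join two allowed inputs $x,x'$ if $x'x^{-1}\in\Sigma$. By freeness this graph is a forest. Choose a root in each tree and let $\pi(x)$ be the parent of $x$, with $\pi$ of a root being a dummy symbol. Then $D_t=1$ exactly when $\pi(X_{1t})=X_{2t}$ or $X_{1t}=\pi(X_{2t})$. Thus ${\bf D}$ is determined by $2n$ tests of the form $a=b$, where $a$ and $b$ are countably valued functions of ${\bf Y}_1$ and ${\bf Y}_2$ respectively.

Fix $\eta>0$, and assume that $\eta+\rho\leq1/4$. In a given test let $p_v=P(a=v)$ and $q_v=P(b=v)$, and call $v$ heavy if $p_v\geq\eta$. The maximal correlation of $Y_1$ and $Y_2$ is at most $\rho$, and it does not increase under i.i.d.\ repetition \cite{Witsenhausen}. Therefore
\begin{align}
P(a=b\text{ and this value is not heavy})\leq\sum_{v:\,p_v<\eta}\big(p_vq_v+\rho\sqrt{p_vq_v}\big)\leq\eta+\rho .
\end{align}
Let $U$ list, for all $2n$ tests, the value of $a$ if it is heavy and a blank otherwise. Define $V$ in the same way from $b$. Then $H(U)$ and $H(V)$ are at most $n\mu$, where $\mu=2\log(1+1/\eta)$. Each $D_t$ equals a function of $(U,V)$ except with probability $2\eta+2\rho$. Hence
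\begin{align}
I({\bf B};{\bf D})\leq I({\bf B};U,V)+n\,h(2\eta+2\rho). \label{eq:c2}
\end{align}

{\em Step 2: reduction to one letter.}
We use a conditioning device familiar from direct sum arguments \cite{BarYossef}. Let $\Omega_t$ consist of the bits $B_s$ for $s\neq t$, together with the pairs $(Y_{1s},Y_{2s})$ for those $s\neq t$ with $B_s=1$. It is independent of $(B_t,Y_{1t},Y_{2t})$, and
\begin{align}
I({\bf B};U,V)\leq\sum_tI(B_t;U,V|\Omega_t). \label{eq:c3}
\end{align}
Given $\Omega_t$, the unrevealed observations at times $s\neq t$ are all independent. So $U$ and $V$ are the outputs of two independent channels with inputs $Y_{1t}$ and $Y_{2t}$.

Given ${\bf B}$ and all pairs with $B_s=1$, the variables $Y_{1t}$ with $B_t=0$ are independent. Their mutual informations with $U$ therefore sum to at most the conditional entropy of $U$. The triple $(Y_{1t},U,\Omega_t)$ is independent of $B_t$, so averaging gives
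\begin{align}
\frac12\sum_tI(Y_{1t};U|\Omega_t)\leq H(U)\leq n\mu. \label{eq:c4}
\end{align}
The same bound holds for $Y_{2t}$ and $V$.

{\em Step 3: one letter.}
Fix $t$ and condition on a value of $\Omega_t$. Let $I_1=I(Y_{1t};U)$ and $I_2=I(Y_{2t};V)$. Put $f_u(y)=P(u|y)/P(u)$, and define $g_v$ likewise. For $\Lambda>1$ let $\bar f_u=f_u\mathbf 1_{\{f_u\leq\Lambda\}}$ and $\bar g_v=g_v\mathbf 1_{\{g_v\leq\Lambda\}}$. Their $L^2$ norms under Haar measure are at most $\sqrt\Lambda$. The negative part of an information density has mean less than one, so Markov's inequality gives
\begin{align}
\sum_uP(u)(1-E\bar f_u)=P\big(f_U(Y_{1t})>\Lambda\big)\leq\frac{I_1+1}{\log\Lambda},
\end{align}
and similarly for $g_v$. Let $P_0$ and $P_1$ be the laws of $(U,V)$ given $B_t=0$ and $B_t=1$. Then $P_0(u,v)=P(u)P(v)$, while the spectral bound gives
\begin{align}
P_1(u,v)\geq P(u)P(v)\big(E\bar f_u\,E\bar g_v-\rho\Lambda\big).
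\end{align}
For a fair bit the mutual information is at most the distance between the two conditional laws. Using $1-xy\leq(1-x)+(1-y)$ on $[0,1]^2$, we find
\begin{align}
I(B_t;U,V)\leq\|P_0-P_1\|\leq\frac{I_1+I_2+2}{\log\Lambda}+\rho\Lambda . \label{eq:c5}
\end{align}

Take $\Lambda=\rho^{-1/2}$, average \eqref{eq:c5} over $\Omega_t$ and $t$, and use \eqref{eq:c1}--\eqref{eq:c4}. By Fano's inequality the restricted capacity is at most
\begin{align}
h(2\eta+2\rho)+\frac{8\mu+4}{\log(1/\rho)}+\sqrt\rho .
\end{align}
This is less than $\epsilon$ if $\eta$ is small and then $p$ is large.
\end{IEEEproof}

\section{The Gaussian Case}
\label{sec:gauss}

Consider the real network $Y=\sfH X+Z$, where $Z$ is a standard Gaussian vector in $\reals^m$. Node $j$ inputs $X_j$ with average power at most one and observes $Y_j$. The gain matrix and the pattern of messages are arbitrary, and there are no states or noiseless links. Let $\calC(\sfH)$ be the set of achievable message rates.

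Theorem \ref{thm:main} applies to this network, but the size of the alphabets it produces depends on the code being approximated. We now remove this dependence. Suppose that $|\sfH_{ij}|\leq\gamma$. For odd $q$ put
\begin{align}
b_0=4\sqrt{\ln q},\qquad b=(2m\gamma+1)b_0,
\end{align}
and take the grid of $q$ equally spaced points from $-b$ to $b$. Let $\calC_q(\sfH)$ be the set of achievable rates when every input lies in this grid and every output is rounded to the nearest grid point.

\begin{theorem}
\label{thm:gauss}
There are constants $c$ and $q_0$, depending only on $m$ and $\gamma$, such that for all odd $q\geq q_0$,
\begin{align}
\calC_q(\sfH)\subset\calC(\sfH)\subset\Big(1+\frac{c\log q}{q^2}\Big)\calC_q(\sfH).
\end{align}
\end{theorem}

The proof shows that the quantized network can imitate the first two moments of the Gaussian one, and that this is enough.

\begin{definition}
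Let $\calN$ be a network with the same nodes and messages, whose inputs are real and may be zero. It {\em $\eta$-emulates} $\sfH$ if, for each covariance matrix $K$ with $K_{jj}\leq1$, there is a protocol of the following kind.

Node $j$ is given a number $X_j$ and produces a number $Y_j^\circ$. The nodes have common randomness, which determines a bounded number of uses of $\calN$. Put $F=Y^\circ-\sfH X$. When $X$ is centered Gaussian with covariance $K$,
\begin{align}
E[FX^T]=0,\qquad E[FF^T]\preceq(1+\eta)I,
\end{align}
and the mean number of uses and the mean energy of each node are at most $1+\eta$. In addition, given $X=x$, the first two moments of $F$ and the mean energies are continuous in $x$. These quantities and the conditional fourth moment of $F$ grow at most polynomially in $x$.
\end{definition}

\begin{lemma}
\label{lem:emulate}
If $\calN$ $\eta$-emulates $\sfH$, then every rate in $(1+\eta)^{-2}\calC(\sfH)$ is achievable on $\calN$ with unit powers.
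\end{lemma}

The proof is in the Appendix. It extends the mixing argument of \cite{Shomorony} to errors that depend on the inputs, using Bussgang's decomposition into a linear part and an uncorrelated part \cite{Bussgang}. The linear part must equal $\sfH$ {\em exactly}, since a long code may be sensitive to any change in the gains. We correct the small bias caused by quantization with rare additional channel uses.

\subsection{Quantized Inputs and Outputs}

\begin{IEEEproof}[Proof of Theorem \ref{thm:gauss}]
The first inclusion is clear. Let $w=2b/(q-1)$ be the grid spacing, and take $q$ so large that $w\leq1$. Implied constants depend only on $m$ and $\gamma$. Since $w^2=O(q^{-2}\log q)$, it suffices to show that the quantized network $O(w^2)$-emulates $\sfH$.

Let $Q$ denote rounding to the grid, $\varphi$ the standard normal density, and $\psi(u)=E\,Q(u+Z_1)$. If $t_k$ are the midpoints between grid points, then $\psi'(u)=\sum_kw\,\varphi(t_k-u)$. By the error bound for the midpoint rule,
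\begin{align}
|\psi'(u)-1|\leq\frac{w^2}8\int|\varphi''|+P(|Z_1|>b_0)=O(w^2)\quad\text{for }|u|\leq b-b_0. \label{eq:psi}
\end{align}

Node $j$ clips $X_j$ to $[-b_0,b_0]$ and rounds it at random, without bias, to an adjacent grid point $D_j$. It sends $D_j$. Node $i$ observes $Q(Y_i)$, where $Y=\sfH D+Z$ and $|(\sfH D)_i|\leq b-b_0$.

The function $x\mapsto E[Q(Y_i)|X=x]$ is the multilinear interpolation of $d\mapsto\psi((\sfH d)_i)$ from the grid, composed with clipping. It is Lipschitz. By \eqref{eq:psi}, its $j$th partial derivative is $\sfH_{ij}(1+O(w^2))$ almost everywhere on $|x_j|<b_0$, and it is zero on $|x_j|>b_0$. Gaussian integration by parts gives
\begin{align}
E[Q(Y_i)X^T]=\sum_j\alpha_{ij}\sfH_{ij}E[X_jX^T],\qquad\alpha_{ij}=1+O(w^2). \label{eq:stein}
\end{align}
For singular $K$, apply this to $(1-\delta)K+\delta I$ and let $\delta\to0$ along a sequence on which the coefficients converge.

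Let $J$ be a shared bit that equals one with probability $w^2$. If $J=1$, there are $m$ further uses, and in the $j$th of them only node $j$ transmits, sending $D_j$. Let $Q_{ij}$ be what node $i$ then observes. Given $J=1$ we have $E\,Q_{ij}^2=O(1)$ and, as in \eqref{eq:stein}, $E[Q_{ij}X^T]=\beta_{ij}\sfH_{ij}E[X_jX^T]$ with $\beta_{ij}=1+O(w^2)$. Node $i$ outputs
\begin{align}
Y_i^\circ=Q(Y_i)+C_i,\qquad C_i=\frac J{w^2}\sum_j\frac{1-\alpha_{ij}}{\beta_{ij}}\,Q_{ij}.
\end{align}
By \eqref{eq:stein}, $E[FX^T]=0$.

Next write $F=Z+\Xi$, where $\Xi=(Q(Y)-Y)+\sfH(D-X)+C$. We have
\begin{align}
|Q(Y_i)-Y_i|\leq w+(|Z_i|-b_0)^+,\qquad|D_j-X_j|\leq w+(|X_j|-b_0)^+,
\end{align}
and $E\,C_i^2=O(w^2)$. Thus $E|\Xi|^2=O(w^2)$. Only the first term of $\Xi$ depends on $Z$, and $E[\Xi Z^T]$ is diagonal with entries $E\,\psi'((\sfH D)_i)-1=O(w^2)$. Hence $E[FF^T]\preceq(1+O(w^2))I$.

The mean number of uses is $1+mw^2$, and each mean energy is at most $(1+w^2)^2$. The continuity and growth conditions hold because the law of $D$ is continuous in $x$ and $Y^\circ$ is bounded.
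\end{IEEEproof}

\subsection{Quantized Gains}

The same correction bounds the effect of rounding the gains. Say that $i$ is reachable from $j$ if $i=j$ or there is a directed path of nonzero gains of $\sfH$ from $j$ to $i$.

\begin{corollary}
Suppose that $\sfH'$ differs from $\sfH$ only in entries $(i,j)$ with $i$ reachable from $j$, and by at most $\delta\in(0,1]$ in each. Then $\calC(\sfH')\subset(1+c\delta)\calC(\sfH)$, where $c$ depends only on $\sfH$.
\end{corollary}

\begin{IEEEproof}
Use the network $\sfH$ once with inputs $X$. Let $J$ be a shared bit that equals one with probability $\delta$. If $J=1$, carry each $X_j$ to each node $i$ reachable from $j$, one hop at a time and with all other nodes silent. Each receiver divides by the gain of its hop. Node $i$ thus obtains $X_{ij}$, which is $X_j$ plus independent Gaussian noise of variance $O(1)$. It outputs
\begin{align}
Y_i^\circ=Y_i+\frac J\delta\sum_j(\sfH'_{ij}-\sfH_{ij})X_{ij}.
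\end{align}
Then $Y^\circ-\sfH'X=Z+\Xi$, where $\Xi$ is independent of $Z$, $E[\Xi|X]=0$ and $E|\Xi|^2=O(\delta)$. The additional uses and energy have mean $O(\delta)$. So $\sfH$ $O(\delta)$-emulates $\sfH'$, and Lemma \ref{lem:emulate} applies.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

For weak* continuous memoryless networks, the capacity region on Polish alphabets is determined by the finite alphabet theory, and single-letter theorems can be carried over without reopening their proofs. With two relays and a discontinuous channel, analog forwarding can beat every countable constellation by an arbitrarily large factor. For Gaussian networks, the loss due to quantization has an explicit bound that does not depend on the codes used.

\appendix

\begin{IEEEproof}[Proof of Lemma \ref{lem:outer}]
Let $\omega$ be the shared variable. It is independent of the messages, so $I(M;\hat M)\leq I(M;\hat M|\omega)$. The mean of an integrable random vector is a convex combination of finitely many of its values. Apply this to the vector of mutual informations and costs given $\omega$. Concatenating the corresponding deterministic codes in suitable proportions gives a deterministic code with an arbitrarily small loss. We may thus assume that the code is deterministic.

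Repeat it $N$ times. For each message, draw an independent outer codebook whose letters are i.i.d.\ uniform inner messages. In this ensemble each receiver sees a discrete memoryless channel from $M$ to $\hat M$. By the random coding theorem, the mean error probability tends to zero at rates below $R_M$. A message with $R_M=0$ is given a single codeword.

Given the inner messages, each expected cost is an average over the $N$ blocks of a bounded function of these messages. It converges in $L^1$ to its mean, and hence so does the expected cost given the codebooks. By Markov's inequality some choice of codebooks is good for the error probability and for all costs. Other block lengths are reached by padding with fixed letters.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:emulate}]
Put $\kappa=1+\eta$ and let $R\in\calC(\sfH)$. Apply Lemma \ref{lem:key} to a long code that achieves $R$ to within $\epsilon$, and append silent uses. This gives a code for $\sfH$, of some length $n$, with powers at most $1/\kappa$, error probability at most $2\epsilon$, and rates that tend to at least $R/\kappa$ as $\epsilon\to0$. It uses finitely many input values and reads the outputs only through finite partitions. The cell boundaries have Lebesgue measure zero, since the original output laws are equivalent to Lebesgue measure.

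{\em Schedule.}
Run $T$ groups of $N$ copies of this code with independent messages, starting group $i$ at step $i$. There are $T+n-1$ steps, and in each step the active groups are at different times of the code. Stack their inputs, padded with zeros, into an $M\times m$ matrix ${\bf X}$, where $M=nN$. Node $j$ holds column $j$.

On the true Gaussian network, ${\bf X}^T{\bf X}/M$ tends as $N\to\infty$ to a matrix $K/\kappa$ with $K_{jj}\leq1$, which depends on the step. All limits below are in probability as $N\to\infty$, and $o(\sqrt M)$ refers to the Frobenius norm.

{\em One step.}
Suppose that ${\bf X}^T{\bf X}/M\to K/\kappa$ also holds on $\calN$. The nodes share a fresh Haar distributed orthogonal $M\times M$ matrix $O$. They feed the rows of $\sqrt\kappa\,O{\bf X}$ to independent runs of the protocol for $K$, and multiply the matrix of results by $O^T/\sqrt\kappa$. Both multiplications act on columns, and so are local. The outcome is
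\begin{align}
{\bf X}\sfH^T+O^T{\bf F}/\sqrt\kappa,
\end{align}
where the rows of ${\bf F}$ are the errors of the runs. Let $\Psi=E[FF^T]\preceq\kappa I$. We claim that, on an enlarged probability space,
\begin{align}
O^T{\bf F}={\bf Z}_2\Psi^{1/2}+o(\sqrt M), \label{eq:claim}
\end{align}
where ${\bf Z}_2$ has i.i.d.\ standard normal entries and is independent of the past.

Write $\sqrt\kappa\,{\bf X}=\sqrt M\,{\bf U}\hat K^{1/2}$, where ${\bf U}$ has orthonormal columns and $\hat K\to K$. The matrix ${\bf G}=\sqrt M\,O{\bf U}$ is independent of the past. It can be represented as ${\bf Z}_1({\bf Z}_1^T{\bf Z}_1/M)^{-1/2}$ with ${\bf Z}_1$ standard Gaussian. The inputs to the runs are therefore the rows of ${\bf Z}_1A$, for a random matrix $A\to K^{1/2}$.

Apply Chebyshev's inequality conditionally on these inputs, and then the law of large numbers uniformly for $A$ in a compact set. Both steps are justified by the continuity and growth assumptions. They give
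\begin{align}
{\bf F}^T{\bf F}/M\to\Psi,\qquad{\bf G}^T{\bf F}/M\to E[GF^T],
\end{align}
where $G$ is standard Gaussian and $X=K^{1/2}G$. The second limit is zero, because $E[G|X]$ is linear in $X$ and $E[FX^T]=0$. Hence ${\bf F}_\perp={\bf F}-{\bf G}{\bf G}^T{\bf F}/M$ differs from ${\bf F}$ by $o(\sqrt M)$.

Given the past, ${\bf G}$ and ${\bf F}$, the matrix $O^T$ maps the orthogonal complement of the columns of ${\bf G}$ onto that of the columns of ${\bf U}$ by a uniformly random isometry. With $\Pi=I-{\bf U}{\bf U}^T$ and a fresh Gaussian matrix ${\bf Z}_2$, we may thus write
\begin{align}
O^T{\bf F}_\perp=\Pi{\bf Z}_2\,({\bf Z}_2^T\Pi{\bf Z}_2)^{-1/2}\,({\bf F}_\perp^T{\bf F}_\perp)^{1/2}.
\end{align}
Since ${\bf U}^T{\bf Z}_2$ is bounded in probability and ${\bf Z}_2^T\Pi{\bf Z}_2/M\to I$, this proves \eqref{eq:claim}.

Finally, the nodes add shared Gaussian noise whose rows have covariance $I-\Psi/\kappa$. They obtain
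\begin{align}
{\bf X}\sfH^T+{\bf Z}+o(\sqrt M), \label{eq:sim}
\end{align}
with ${\bf Z}$ standard Gaussian and independent of the past, and they pass these values to the copies as channel outputs.

{\em All steps.}
Compare this system with the true Gaussian network driven by the same messages and the same matrices ${\bf Z}$. We show by induction on the step that the fraction of copies in which the two systems have ever read different cells tends to zero.

If this holds before a step, then the two input matrices are bounded and agree in all but a vanishing fraction of their rows. So ${\bf X}^T{\bf X}/M\to K/\kappa$, and \eqref{eq:sim} applies. For each $\theta>0$, the remainder in \eqref{eq:sim} exceeds $\theta$ in a vanishing fraction of the rows. The expected fraction of true outputs within $\theta$ of a cell boundary tends to zero with $\theta$. This completes the induction. The average error probability of the copies is therefore at most $2\epsilon+o(1)$.

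Allot $\lceil(\kappa+\epsilon)M\rceil$ uses of $\calN$ to each step. If the common randomness calls for more, an event of vanishing probability, the nodes remain silent. The input to each run converges in law to the Gaussian law with covariance $K$, and has bounded moments of every order. The mean energy per run is thus at most $\kappa+o(1)$, and the power constraints hold for large $N$.

Fano's inequality for the $NT$ independent copies, followed by Lemma \ref{lem:outer}, now yields achievable rates on $\calN$. Letting $N\to\infty$, then $T\to\infty$ and then $\epsilon\to0$ shows that $R/\kappa^2$ is achievable.
\end{IEEEproof}

\end{document}
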